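\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\E{\mathscr{E}}
\def\G{\mathscr{G}}
\def\C{\mathbb{C}}
\def\s{\mathfrak{s}}
\def\lm{{\lambda\mu}}
\def\tr{\operatorname{tr}}
\def\ran{\operatorname{ran}}

\begin{document}
\title[Jordan triple maps of effects]{Jordan triple maps of Hilbert space effects without bijectivity or continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the maps between the sets of effects on two Hilbert spaces which preserve the product $ABA$, assuming neither bijectivity nor continuity. If the first space is finite dimensional, we list all of them. If it is infinite dimensional and both spaces are separable, we list them up to a direct summand which vanishes on the effects of norm less than one, and we show that these summands admit no smooth classification. The surjective maps are determined for Hilbert spaces of arbitrary dimension.
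\end{abstract}
\maketitle

An effect on a complex Hilbert space $H$ is an operator $A$ with $0\le A\le I$. Effects represent the possibly unsharp yes--no measurements of a quantum system. Their set $\E(H)$ is closed under the Jordan triple product $ABA$ and under the sequential product $A^{1/2}BA^{1/2}$ of Gudder and Nagy \cite{GN}. If $K$ is another complex Hilbert space, we call $\phi:\E(H)\to\E(K)$ a \emph{Jordan triple map} if
\[
\phi(ABA)=\phi(A)\phi(B)\phi(A)\qquad(A,B\in\E(H)).
\]
Such maps preserve square roots, so they are the same as the maps which preserve the sequential product.

Moln\'ar \cite[Theorem 3]{Mol00} proved that for $\dim H\ge3$ the bijective Jordan triple maps of $\E(H)$ onto itself are the maps $A\mapsto UAU^*$ with $U$ unitary or antiunitary. The sequential form of this result appears in \cite{GG}, the case $\dim H=2$ in \cite{Mol03a}, and an extension to von Neumann algebras in \cite{Mol03b}. Much less is known without bijectivity. The closest results are those of Dolinar and Moln\'ar \cite{DM} for $3\le\dim H<\infty$ and of Moln\'ar and Virosztek \cite{MV} for $\dim H=2$. They describe the \emph{continuous} Jordan triple maps in the case $K=H$. For the associative product of $B(H)$, a related problem was treated under a continuity assumption in \cite{MolS}.

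Our purpose is to remove these hypotheses. Theorem~\ref{T:fin} lists all Jordan triple maps when $H$ is finite dimensional and $K$ is arbitrary. Theorem~\ref{T:inf} treats separable spaces with $\dim H=\infty$. In that case every Jordan triple map is built from tensor powers of $A$ and $\overline A$ and from the characteristic functions of the invertible and of the Fredholm effects, apart from a direct summand which vanishes whenever $\|A\|<1$. We do not list these last summands, and Theorem~\ref{T:wild} shows that no comparable list exists: they contain the whole representation theory of a $C^*$-algebra which is not of type I. The injective and the continuous maps are nevertheless characterized in Corollary~\ref{C:inj}. Finally, Theorem~\ref{T:sur} determines the surjective maps with no separability assumption. It contains Moln\'ar's theorem as a special case.

Several ideas are borrowed. The preservation of order and commutativity, and the extension to the positive cone, are used as in \cite{DM,MV}. The linearization $\phi=\exp\circ L\circ\log$ comes from \cite{Mol15}. Theorem~\ref{T:inf} is modelled on the Kirillov--Olshanski--Pickrell description of the separable representations of the unitary group (see \cite{Nee,Pic}), although we do not use that description. Almost disjoint families are used as in the familiar proof that the Calkin algebra has no separable representation.

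We now introduce our notation. Direct sums, reducing subspaces and unitary equivalence of Jordan triple maps are understood as for representations, and any summand in a statement may be absent. We write $P_V$ for the projection onto a closed subspace $V$, and $P_x$ if $V=\C x$. For an effect $A$ and $k\ge0$, let $Q_k(A)$ be its spectral projection for $(2^{-k-1},2^{-k}]$. Then
\begin{equation}\label{E:dy}
\tfrac12\sum_k2^{-k}Q_k(A)\le A\le\sum_k2^{-k}Q_k(A),
\end{equation}
and $A$ has closed range exactly when only finitely many $Q_k(A)$ are nonzero. We fix an uncountable family $(J_\alpha)$ of infinite subsets of $\mathbb N$ with pairwise finite intersections.

Let $\G(H)$ be the group of finite products of positive invertible operators. If $\dim H=\infty$, then $\G(H)$ contains every invertible operator, by a theorem of Phillips \cite{Phi}. If $\dim H<\infty$, then $\G(H)$ is normal in $GL(H)$ by the polar decomposition, so it contains $SL(H)$.

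Any two effects satisfy
\begin{equation}\label{E:ineq}
I-A\le I-ABA,\qquad I-B\le2(I-ABA).
\end{equation}
The first inequality is clear. For the second, put $b=I-B$ and combine $\|b^{1/2}x\|\le\|b^{1/2}Ax\|+\|(I-A)x\|$ with $(I-A)^2\le I-A^2$ and $I-ABA=AbA+(I-A^2)$.

We say that $A$ \emph{lives on} a closed subspace $V$ if it is the identity on $V^\perp$, and we then write $A=A_V\oplus I$. By \eqref{E:ineq}, $ABA$ lives on $V$ if and only if $A$ and $B$ do. Hence every Jordan triple map $\psi$ on $\E(V)$ gives a Jordan triple map on $\E(H)$, namely
\[
\psi^V(A)=\begin{cases}\psi(A_V)&\text{if $A$ lives on $V$,}\\0&\text{otherwise.}\end{cases}
\]

For a partition $\lambda$ of $p=|\lambda|\ge0$, let $S_\lambda(H)\subset H^{\otimes p}$ be the range of a fixed minimal projection of type $\lambda$ in the group algebra of the symmetric group. It is nonzero exactly when $\lambda$ has at most $\dim H$ parts. Let $\overline H$ be the conjugate space. For partitions $\lambda,\mu$ and $g\in B(H)$ put
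\[
H_\lm=S_\lambda(H)\otimes S_\mu(\overline H),\qquad
\pi_\lm(g)=\bigl(g^{\otimes|\lambda|}\otimes\overline g^{\,\otimes|\mu|}\bigr)\big|_{H_\lm}.
\]
In particular, $\pi_{\emptyset\emptyset}$ is the constant $1$. Each $\pi_\lm$ is multiplicative, norm continuous and preserves adjoints, so it restricts to a Jordan triple map. A direct sum of such restrictions is called a \emph{tensor map}.

We use the standard representation theory of $\mathfrak{sl}_n$ and $GL_n$ \cite{FH} freely. In particular, the nonzero $\pi_\lm$ are irreducible and mutually inequivalent representations of $GL(H)$. This remains true if $\dim H=\infty$, since an intertwining operator also intertwines the projections $\pi_\lm(P_V)$ with $V$ finite dimensional.

We begin with the elementary consequences of the defining identity.

\begin{lemma}\label{L:basic}
Let $\phi:\E(H)\to\E(K)$ be a Jordan triple map.
\begin{itemize}
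\item[(i)] $\phi$ preserves order, and $\phi(A^t)=\phi(A)^t$ for $t>0$.
\item[(ii)] If $AB=BA$, then $\phi(AB)=\phi(A)\phi(B)=\phi(B)\phi(A)$.
\item[(iii)] If $A$ is invertible, then $\ker\phi(A)$ reduces $\phi$.
\item[(iv)] For finite dimensional $V\subset H$, let $R_V$ be the support projection of $\phi(I-P_V/2)$. If $\ran(I-A)=V$, then the support of $\phi(A)$ is at most $R_V$, with equality if $A$ is invertible. Moreover, $R_VR_W=R_{V+W}$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\phi(I)^3=\phi(I)$, the effect $\phi(I)$ is a projection, and $\phi(A)=\phi(I)\phi(A)\phi(I)$. Thus $\phi(A^2)=\phi(A)\phi(I)\phi(A)=\phi(A)^2$. Induction and the uniqueness of positive roots give $\phi(A^t)=\phi(A)^t$ for rational $t>0$. If $A\le B$, then $A=B^{1/2}CB^{1/2}$ for some effect $C$ by Douglas' lemma \cite{Dou}, so $\phi(A)\le\phi(B)$. Squeezing $A^t$ between rational powers completes the proof of (i).

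In (ii), the operators $S=\phi(A)^{1/2}$ and $T=\phi(B)^{1/2}$ satisfy $ST^2S=\phi(AB)=TS^2T$. So $ST$ is normal. A product of two positive operators has real spectrum, hence $ST$ is self-adjoint and $ST=TS$.

If $A\ge\beta I$ with $\beta>0$, then \eqref{E:ineq} and the functional calculus give $BAB\le(I+A)/2\le A^{\beta/2}$ for every effect $B$. Therefore $\phi(B)\phi(A)\phi(B)\le\phi(A)^{\beta/2}$, and $\phi(B)$ leaves $\ker\phi(A)$ invariant. This is (iii).

If $\ran(I-A)=V$, then $A$ lies below a positive power of $I-P_V/2$, and also above one if $A$ is invertible. This gives the first part of (iv). Now let $A=I-P_V/2$ and $B=I-P_W/2$. By (iii), $R_V$ and $R_W$ commute with the range of $\phi$ and with each other, so $\phi(B)\phi(A)\phi(B)$ has support $R_VR_W$. By \eqref{E:ineq} we have $\ran(I-BAB)=V+W$, so this support is also $R_{V+W}$.
\end{proof}

We call $\phi$ \emph{singular} if $\phi(I/2)=0$, \emph{regular} if $\phi(I/2)$ is injective, and \emph{strongly regular} if $\phi(I/2)$ is invertible. By (i), a singular map vanishes on all effects of norm less than one. By (ii), the spectral subspaces of $\phi(I/2)$ reduce $\phi$. Hence every Jordan triple map is the direct sum of a singular and a regular map, and every regular map is a direct sum of strongly regular ones.

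\begin{lemma}\label{L:gen}
A strongly regular map $\phi$ extends to an order preserving Jordan triple map between the positive cones of $B(H)$ and $B(K)$ which still satisfies Lemma~\ref{L:basic}\textup{(ii)}. There is a positive linear map $L:B(H)\to B(K)$ such that $\phi(e^X)=e^{L(X)}$ for self-adjoint $X$, and
\begin{equation}\label{E:lie}
L([[X,Y],Z])=[[LX,LY],LZ]\qquad(X,Y,Z\in B(H)).
\end{equation}
If a unitary $u$ is a product $G_1\cdots G_k$ of positive invertible operators, then $w=\phi(G_1)\cdots\phi(G_k)$ is unitary and
\begin{equation}\label{E:cov}
\phi(uAu^*)=w\phi(A)w^*,\qquad L(uXu^*)=wL(X)w^*.
\end{equation}
\end{lemma}

\begin{proof}
Put $N=-\log\phi(e^{-1}I)$. By Lemma~\ref{L:basic}, this bounded positive operator commutes with the range of $\phi$, and $\phi(tA)=t^N\phi(A)$ for $0<t\le1$. So the formula $\phi(cA)=c^N\phi(A)$, for $c>0$ and $A\in\E(H)$, defines an extension with the stated properties.

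The extension maps invertible operators to invertible operators. It is norm continuous at them, because $c^{-1}A\le B\le cA$ implies $c^{-N}\phi(A)\le\phi(B)\le c^N\phi(A)$. Thus for self-adjoint $X$ the one-parameter group $\phi(e^{tX})$ equals $e^{tL(X)}$ for a self-adjoint $L(X)$. The map $L$ is homogeneous, and it is additive by the formula
\[
e^{X+Y}=\lim_n\,(e^{X/2n}e^{Y/n}e^{X/2n})^n.
\]
It is positive because $\phi$ preserves order, and hence it is bounded. We extend it complex linearly.

For self-adjoint $X,Y$ we have
\[
L\bigl(\log(e^{sX}e^{tY}e^{sX})\bigr)=\log(e^{sLX}e^{tLY}e^{sLX}).
\]
The coefficient of $s^2t$ in $\log(e^{sX}e^{tY}e^{sX})$ is $-\frac16[X,[X,Y]]$. Therefore $L([X,[X,Y]])=[LX,[LX,LY]]$. It follows that the difference of the two sides of \eqref{E:lie} is an alternating trilinear map on self-adjoint operators. Its cyclic sum is zero by the Jacobi identity, so it vanishes.

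Iterating the Jordan triple identity gives the first formula in \eqref{E:cov}. With $A=I$ it shows that the invertible operator $w$ is unitary, and the second formula follows.
\end{proof}

We call $L$ the \emph{generator} of $\phi$. Note that $L(I)=N$. In a separable space $H$ we fix an orthonormal basis $(e_i)$, with matrix units $E_{ij}$ and transposition $X\mapsto X^T$, and use it to identify $\overline H$ with $H$. The generator of $\pi_\lm$ is then
\[
L_\lm(X)=dS_\lambda(X)\otimes I+I\otimes dS_\mu(X^T),
\]
where $dS_\lambda$ is the usual action of the Lie algebra $B(H)$ on $S_\lambda(H)$. Every generator splits in a similar way on the Lie algebra $\s$ of trace zero elements in the linear span of the $E_{ij}$.

\begin{lemma}\label{L:pair}
Let $H$ be separable and let $L$ be the generator of a strongly regular map. There are commuting $*$-representations $\rho_1,\rho_2$ of $\s$ by bounded operators on $K$ such that
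\[
L(x)=\rho_1(x)+\rho_2(x^T)\qquad(x\in\s).
\]
Every operator which commutes with $L(\s)$ commutes with $\rho_1$ and $\rho_2$.
\end{lemma}

\begin{proof}
We claim that $M([x,y])=[Lx,Ly]$ defines a linear map $M$ on $\s$. It suffices to check this in each $\mathfrak{sl}_n\subset\s$. Define $\beta$ on $\Lambda^2\mathfrak{sl}_n$ by $\beta(x\wedge y)=[Lx,Ly]$, and let $\mathfrak k$ be the kernel of the bracket $\Lambda^2\mathfrak{sl}_n\to\mathfrak{sl}_n$. By \eqref{E:lie}, $\beta(\mathfrak k)$ commutes with the range of $L$, and
\[
\beta([u,v]\cdot k)=[[Lu,Lv],\beta(k)]=0\qquad(u,v\in\mathfrak{sl}_n,\ k\in\mathfrak k).
\]
The module $\Lambda^2\mathfrak{sl}_n$ has no trivial summand, because the invariant bilinear forms on $\mathfrak{sl}_n$ are symmetric. So $\mathfrak k=\mathfrak{sl}_n\cdot\mathfrak k$ by complete reducibility, and $\beta(\mathfrak k)=0$, as claimed.

The map $M$ preserves adjoints. From \eqref{E:lie} we get $[Mx,Ly]=L([x,y])$, and then $[Mx,My]=M([x,y])$ by the Jacobi identity. These relations show that
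\[
\rho_1(x)=\tfrac12(L+M)(x),\qquad\rho_2(x)=\tfrac12(L-M)(x^T)
\]
have the required properties.
\end{proof}

The generator sees only the invertible effects. The next lemma shows how little freedom remains at the others.

\begin{lemma}\label{L:bd}
Let $\phi:\E(H)\to\E(K)$ be strongly regular and equal on the invertible effects to a tensor map $\pi=\bigoplus\pi_\lm\otimes I_{M_\lm}$. Suppose either that $\dim H=n<\infty$ and all partitions occurring have fewer than $n$ parts, or that $\dim H=\infty$ and $H,K$ are separable. Then there are projections $C_\infty\le C_1$ of the form $\bigoplus I\otimes C_\lm$ such that
\[
\phi(A)=\begin{cases}\pi(A)C_1&\text{if $A$ is Fredholm and not invertible,}\\ \pi(A)C_\infty&\text{if $A$ is not Fredholm.}\end{cases}
\]
\end{lemma}

\begin{proof}
Since $\pi(I/2)$ is invertible, the degrees $|\lambda|+|\mu|$ are bounded. So $\pi$ is defined and norm continuous on $B(H)$. We have $\phi(A)\le\pi((1-t)A+tI)$ for $0<t\le1$, and hence $\phi(A)\le\pi(A)$. In \eqref{E:cov} we have $w=\pi(u)$.

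Let $P$ be a projection either of corank one, or of infinite rank and infinite corank. Then $\phi(P)$ is a projection below $\pi(P)$. It commutes with $\pi(g)$ whenever $g$ commutes with $P$ and is either positive invertible or a unitary in $\G(H)$. The restrictions of these $g$ to $PH$ generate $GL(PH)$; in finite dimensions, the determinant of a unitary can be adjusted on $\ker P$. The range of $\pi(P)$ is $\bigoplus(PH)_\lm\otimes M_\lm$, and the spaces $(PH)_\lm$ are nonzero. By Schur's lemma, $\phi(P)=\pi(P)C$ for a projection $C$ of the stated form.

Two projections of the same kind are conjugate by a unitary in $\G(H)$, so $C$ depends only on the kind. We denote it by $C_1$ for the first kind and by $C_\infty$ for the second. Order preservation gives $C_\infty\le C_1$. If $\dim H<\infty$, we put $C_\infty=0$.

A projection of finite positive corank is a product of commuting projections of the first kind. A projection of infinite corank is a product of two commuting projections of the second kind. An effect with closed range is the product of its support projection and an invertible effect commuting with it. So Lemma~\ref{L:basic}(ii) proves the assertion for effects with closed range. In particular, we are done if $\dim H<\infty$.

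Let $A$ have nonclosed range. The effects $A_m=A\sum_{k\le m}Q_k(A)$ have closed range and infinite dimensional kernel, and they converge to $A$ in norm. Since $\phi(A)\ge\phi(A_m)=\pi(A_m)C_\infty$, we obtain
\[
\pi(A)C_\infty\le\phi(A)\le\pi(A).
\]
Consequently $C_\infty$ reduces $\phi$, and $\phi=\pi$ on its range. Let $\psi$ be the part of $\phi$ on $\ker C_\infty$. It vanishes on the projections of infinite corank, and we must show that $\psi(A)=0$.

First we find an injective effect on which $\psi$ vanishes. Realize $H$ as $L^2(\mathbb T)$. Let $T$ multiply the $k$th Fourier coefficient by $2^{-|k|}$, and let $P$ be multiplication by the characteristic function of a half circle. The range of $T$ consists of real analytic functions, so $TPT$ is injective, while $\psi(TPT)=0$. By \eqref{E:dy}, there is an effect $D\le TPT$ which is diagonal in some orthonormal basis, with entries $c_j>0$ $(j\in\mathbb N)$. Then $\psi(D)=0$.

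Let $D_\alpha$ be the diagonal effect with entries $1$ for $j\in J_\alpha$ and $c_j$ for $j\notin J_\alpha$. If $\alpha\ne\beta$, then $tD_\alpha D_\beta\le D$ for some $t>0$, and so $\psi(D_\alpha)\psi(D_\beta)=0$. As $K$ is separable, $\psi(D_\alpha)=0$ for some $\alpha$.

Infinitely many $Q_k(A)$ are nonzero. We can therefore choose orthonormal vectors $f_j\in\ran Q_{k(j)}(A)$, for $j\notin J_\alpha$, such that $2^{-k(j)}\le c_j$ and their closed span has infinite codimension. By \eqref{E:dy},
\[
A\le I-\sum_{j\notin J_\alpha}(1-c_j)P_{f_j}.
\]
The right side is unitarily equivalent to $D_\alpha$. Hence $\psi(A)=0$ by \eqref{E:cov}.
\end{proof}

We can now settle the finite dimensional case. For a bounded positive operator $S$ on any Hilbert space, put $\delta_S(A)=(\det A)^S$ if $A$ is invertible and $\delta_S(A)=0$ otherwise. This is a Jordan triple map, also when $S=0$.

\begin{theorem}\label{T:fin}
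Let $H$ be finite dimensional and let $K$ be arbitrary. A map $\phi:\E(H)\to\E(K)$ is a Jordan triple map if and only if it is unitarily equivalent to a direct sum of a zero map and of maps of the forms
\[
(\pi_\lm)^V\qquad\text{and}\qquad(\pi_\lm\otimes\delta_S)^V.
\]
Here $V$ runs through the subspaces of $H$, the maps $\pi_\lm$ and $\delta_S$ are formed on $V$, and $\lambda,\mu$ have fewer than $\dim V$ parts. For $V=\{0\}$ we take only $(\pi_{\emptyset\emptyset})^V$, the characteristic function of $\{I\}$.
\end{theorem}

\begin{proof}
Sufficiency is clear. For necessity, we use the commuting projections $R_V$ of Lemma~\ref{L:basic} and put
\[
Z_V=R_V-\bigvee_{W\supsetneq V}R_W.
\]
These projections reduce $\phi$. If $V\ne W$, then $V+W$ properly contains $V$ or $W$, so $Z_VZ_W=Z_VZ_WR_{V+W}=0$. Downward induction on $\dim V$ gives $R_V=\sum_{W\supset V}Z_W$. In particular, the $Z_V$ add up to $R_{\{0\}}=\phi(I)$, on whose kernel $\phi$ is zero.

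If $A$ does not live on $V$ and $W=\ran(I-A)$, then $Z_VR_W=Z_VR_{V+W}=0$, and hence $Z_V\phi(A)=0$. So the part of $\phi$ on $\ran Z_V$ has the form $\psi^V$, and $\psi$ is regular because $Z_V\le R_V$. It therefore suffices to treat a strongly regular $\phi$ with $\dim H=n\ge1$.

The representations in Lemma~\ref{L:pair} integrate to a continuous unitary representation of $SU(n)\times SU(n)$. Thus $K=\bigoplus H_\lm\otimes M_\lm$, where $\lambda,\mu$ have fewer than $n$ parts, and $L=\bigoplus L_\lm\otimes I$ on $\s$. The operator $L(I)$ commutes with $\rho_1$ and $\rho_2$, so it has the form $\bigoplus I\otimes N_\lm$. On each summand we obtain
\[
L(X)=L_\lm(X)\otimes I+(\tr X)\,I\otimes S_\lm,\qquad S_\lm=\frac{N_\lm-(|\lambda|+|\mu|)I}{n}.
\]
Since $L(E_{nn})\ge0$ and $L_\lm(E_{nn})$ annihilates the highest weight vector, we have $S_\lm\ge0$. So $\phi(A)=\bigoplus\pi_\lm(A)\otimes(\det A)^{S_\lm}$ for invertible $A$.

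If $A$ is not invertible, then $\phi(A)\le\phi((1-t)A+tI)$. As $t\to0$, the right side tends strongly to zero on $\bigoplus H_\lm\otimes(\ker S_\lm)^\perp$. This subspace therefore reduces $\phi$, and $\phi$ has the second form on it. On its complement Lemma~\ref{L:bd} applies. It gives summands of the first form on $\ran C_1$, and summands of the second form with $S=0$ on $\ker C_1$.
\end{proof}

If $K$ is finite dimensional, the operators $S$ may of course be taken to be numbers. In infinite dimensions the determinant disappears from the regular maps, but a new scalar factor appears. Let $\chi_{\rm inv}$ and $\chi_{\rm F}$ be the characteristic functions of the sets of invertible and of Fredholm effects. Both are Jordan triple maps, since in any unital ring $aba$ is invertible exactly when $a$ and $b$ are.

\begin{theorem}\label{T:inf}
Let $H$ and $K$ be separable with $\dim H=\infty$. A map $\phi:\E(H)\to\E(K)$ is a Jordan triple map if and only if, up to unitary equivalence,
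\[
\phi(A)=\pi_1(A)\oplus\chi_{\rm F}(A)\pi_2(A)\oplus\chi_{\rm inv}(A)\pi_3(A)\oplus\sigma(A)\qquad(A\in\E(H)),
\]
where $\pi_1,\pi_2,\pi_3$ are tensor maps and $\sigma$ is a singular Jordan triple map.
\end{theorem}

\begin{proof}
Only necessity needs proof, and we may assume that $\phi$ is strongly regular. By Lemma~\ref{L:bd} it is enough to show that $\phi$ agrees with a tensor map on the invertible effects. The three summands then act on the ranges of $C_\infty$, $C_1-C_\infty$ and $I-C_1$.

We first prove that the generator $L$ is $\sigma$-weakly continuous. Let $L_0$ be the unique $\sigma$-weakly continuous linear map which agrees with $L$ on the compact operators. If $X\ge0$ and $F_n$ are finite rank projections increasing to $I$, then
\[
L_0(X)=\lim_nL(X^{1/2}F_nX^{1/2})\le L(X).
\]
So $L_1=L-L_0$ is positive and vanishes on the compact operators. By the uniqueness of $L_0$, it satisfies \eqref{E:cov} for every unitary $u$.

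Put $P_\alpha=\sum_{j\in J_\alpha}E_{jj}$. Any finite sum of distinct $P_\alpha$ is a projection plus a finite rank operator, so the corresponding sum of the $L_1(P_\alpha)$ is at most $L_1(I)$. Applying a faithful normal state of $B(K)$, we see that $L_1(P_\alpha)=0$ for all but countably many $\alpha$. Since $I-P_\alpha$ is unitarily equivalent to $P_\alpha$, it follows that $L_1(I)=0$. Thus $L=L_0$.

The operators $D_i=L(E_{ii})$ are positive, they commute, and $\sum_iD_i=L(I)$ strongly. For $h=E_{ii}-E_{jj}$, the operators $\rho_1(h)$ and $\rho_2(h)$ of Lemma~\ref{L:pair} have integer spectrum, since a bounded $*$-representation of $\mathfrak{sl}_2$ integrates to $SU(2)$. Hence $D_i-D_j$ has integer spectrum too.

Consider a character of the unital $C^*$-algebra generated by the $D_i$. Its values on the $D_i$ are nonnegative, summable and congruent modulo $1$. They therefore form a finitely supported sequence of nonnegative integers. There are only countably many such sequences $w$, so $K$ is the direct sum of the joint eigenspaces
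\[
K_w=\{\xi:D_i\xi=w_i\xi\text{ for all }i\}.
\]
Moreover, $D_l$ is the strong limit of $(\rho_1+\rho_2)(E_{ll}-E_{jj})$ as $j\to\infty$. It follows that $[D_l,\rho_k(x)]=\rho_k([E_{ll},x])$, and that a subspace which reduces $\rho_1$ and $\rho_2$ reduces every $D_l$.

Let $K'\ne\{0\}$ be such a subspace. Among the $w$ with $K'\cap K_w\ne\{0\}$, choose one for which $\sum_iiw_i$ is minimal. For $i<j$ the operator $\rho_k(E_{ij})$ lowers this sum, so it annihilates $K'\cap K_w$. Put $h_i=[E_{i,i+1},E_{i+1,i}]$. The commuting operators $\rho_k(h_i)$ leave $K'\cap K_w$ invariant, and on it they are positive with finite spectrum. There we also have $\rho_1(h_i)+\rho_2(h_i)=(w_i-w_{i+1})I$, so only finitely many of them are nonzero. Hence there are a unit vector $\xi\in K'\cap K_w$ and partitions $\lambda,\mu$ with
\[
\rho_1(h_i)\xi=(\lambda_i-\lambda_{i+1})\xi,\qquad\rho_2(h_i)\xi=(\mu_i-\mu_{i+1})\xi\qquad(i\ge1).
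\]

By the Poincar\'e--Birkhoff--Witt theorem, the inner products $\langle a\xi,b\xi\rangle$, for $a,b$ in the enveloping algebra of $\s\oplus\s$, depend only on $\lambda$ and $\mu$. The highest weight vector of $H_\lm$ has the same properties with respect to the pair $(dS_\lambda\otimes I,\,I\otimes dS_\mu)$. It is cyclic, since it generates $(\operatorname{span}\{e_1,\dots,e_n\})_\lm$ for every large $n$. So the part of $(\rho_1,\rho_2)$ generated by $\xi$ is unitarily equivalent to this pair.

By Zorn's lemma, $K$ is a direct sum of such cyclic subspaces. Since $\s$ is $\sigma$-weakly dense in $B(H)$, each of them reduces $L$, and $L$ coincides on it with the corresponding $L_\lm$. Taking exponentials finishes the proof.
\end{proof}

The separability of $K$ cannot be omitted: a unital representation of the Calkin algebra gives a strongly regular map which is not of the above form. The two theorems have the following consequence.

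\begin{corollary}\label{C:inj}
Let $H,K$ be as in Theorem~\ref{T:fin} or Theorem~\ref{T:inf}, with $\dim H\ge2$, and let $\phi:\E(H)\to\E(K)$ be a Jordan triple map.
\begin{itemize}
\item[(i)] $\phi$ is injective if and only if it has a direct summand equivalent to $\pi_{(p)(q)}$ for some $p,q\ge0$ with $p+q\ge1$.
\item[(ii)] If $\phi$ is injective and $\dim K=\dim H<\infty$, then $\phi(A)=UAU^*$ for a unitary or antiunitary $U$.
\item[(iii)] If $\dim H=\infty$, then $\phi$ is continuous from the norm topology to the weak operator topology if and only if it is the direct sum of a tensor map and a zero map.
\end{itemize}
\end{corollary}

\begin{proof}
Every summand in the two theorems other than those named in (i) is constant on the set $\{P_x/2:x\ne0\}$. Conversely, for a unit vector $x$ and $\xi=x^{\otimes p}\otimes\overline x^{\,\otimes q}$ we have $\langle\pi_{(p)(q)}(A)\xi,\xi\rangle=\langle Ax,x\rangle^{p+q}$. This proves (i). In (ii), counting dimensions forces $p+q=1$.

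In (iii), continuity along $tI$ as $t\uparrow1$ gives $\sigma(I)=0$, and so $\sigma=0$. Approximating a projection of infinite rank and infinite corank by invertible effects shows that $\pi_2$ and $\pi_3$ are absent. The converse is clear.
\end{proof}

It is natural to ask whether the singular summand in Theorem~\ref{T:inf} can also be listed, as it can in finite dimensions. The answer is negative.

\begin{theorem}\label{T:wild}
Let $H$ be separable and infinite dimensional. There is a separable unital $C^*$-algebra $\mathfrak F$, not of type I, with the following property. Every unital representation $\rho$ of $\mathfrak F$ on a Hilbert space $K$ gives a singular Jordan triple map $\sigma_\rho:\E(H)\to\E(K)$, and $\sigma_\rho,\sigma_{\rho'}$ have exactly the same intertwining operators as $\rho,\rho'$.
\end{theorem}

\begin{proof}
Let $\Gamma(A)=\bigoplus_{k\ge0}\Lambda^kA$ act on the antisymmetric Fock space over $H$. Let $\mathfrak F$ be the $C^*$-algebra generated by the $\Gamma(A)$, where $A$ is an effect and $I-A$ has finite rank. Put $\sigma_\rho(A)=\rho(\Gamma(A))$ for these $A$, and $\sigma_\rho(A)=0$ for all other effects. By \eqref{E:ineq}, $I-ABA$ has finite rank if and only if $I-A$ and $I-B$ do. So $\sigma_\rho$ is a Jordan triple map, and it is plainly singular. The assertion on intertwining operators follows from the definition of $\mathfrak F$.

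For a unit vector $x$ we have $\Gamma(I-tP_x)=I-ta^*(x)a(x)$, where $a(x)$ is the annihilation operator. These operators generate $\mathfrak F$ and depend norm continuously on $t$ and $x$. Hence $\mathfrak F$ is separable; it is the gauge invariant CAR algebra.

Write $H$ as an orthogonal sum of two dimensional subspaces $H_k$. On the Fock space over $H_k$, the operators $\Gamma(A)=1\oplus A\oplus\det A$ generate $\C\oplus M_2\oplus\C$. Since $\Gamma$ turns direct sums into tensor products, $\mathfrak F$ contains the infinite tensor product of copies of this algebra. That product has the UHF algebra $M_{2^\infty}$ as a quotient. Type I passes to subalgebras and quotients, so $\mathfrak F$ is not of type I.
\end{proof}

By Glimm's theorem \cite{Gli}, a separable $C^*$-algebra which is not of type I has representations of types II and III. Its dual is also not smooth, that is, its irreducible representations cannot be classified by Borel real-valued invariants. So there are singular Jordan triple maps of $\E(H)$ into itself whose ranges generate von Neumann algebras of type II or III, and already the classification of the irreducible singular maps contains a nonsmooth problem.

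Surjectivity, on the other hand, leaves room for only the obvious singular maps. To prove this in all dimensions we need one more lemma.

\begin{lemma}\label{L:deg}
Let $\psi:\E(H)\to\E(K)$ be a Jordan triple map, where $H$ and $K$ are arbitrary.
\begin{itemize}
\item[(i)] If $\dim H=\infty$ and $K=\C$, then $\psi(I/2)$ is $0$ or $1$.
\item[(ii)] If $\psi(I/2)=I$, then every $\psi(A)$ is a projection.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), suppose that $\psi(I/2)\ne0$. By \eqref{E:cov}, the generator $L$ is a unitarily invariant linear functional. Let $P$ have rank and corank equal to $\dim H$. The identity is a sum of two, and also of three, unitary conjugates of $P$. So $L(I)=2L(P)=3L(P)$, and $L(I)=0$.

In (ii), we have $\psi(tA)=\psi(A)$ for $0<t\le1$, and $\psi$ equals $I$ on the invertible effects. Write $Q_k=Q_k(A)$. For a set $J$ of nonnegative integers put
\[
D_J=I-\sum_{k\in J}(1-2^{-k})Q_k,
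\]
and let $D$ correspond to the set of all of them. By \eqref{E:dy}, $\psi(A)=\psi(D)\psi(P)$, where $P$ is the support of $A$. So it suffices to show that $\psi(D)$ is a projection. This is clear if $D$ is invertible. Otherwise $\dim H=\infty$, and $\psi$ is unitarily invariant by \eqref{E:cov}.

Let $m_k$ be the rank of $Q_k$. There is no infinite strictly decreasing sequence of cardinals. Hence there is $k_0\ge1$ such that, for each $k\ge k_0$, infinitely many $j$ satisfy $m_j\ge m_k$. Choose an injection $j$ of $\{k\ge k_0\}$ into itself with $j(k)\ge4k$ and $m_{j(k)}\ge m_k$. Colouring its orbits alternately, we split $\{k\ge k_0\}$ into two sets $J,J'$, each disjoint from its image under $j$.

There is then a unitary $u$ with $uQ_ku^*\le Q_{j(k)}$ for all $k\in J$. It satisfies $uD_J^4u^*\ge D$, so $\psi(D_J)^4\ge\psi(D)$. The same holds for $J'$. All these operators commute, and $\psi(D)=\psi(D_J)\psi(D_{J'})$. We conclude that $\psi(D)^4\ge\psi(D)^2$, so $\psi(D)$ is a projection.
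\end{proof}

\begin{theorem}\label{T:sur}
Let $H$ and $K$ be arbitrary Hilbert spaces with $\dim K\ge2$. A map $\phi:\E(H)\to\E(K)$ is a surjective Jordan triple map if and only if there are a closed subspace $V\subset H$ and a unitary or antiunitary operator $U:V\to K$ such that
\[
\phi(A)=\begin{cases}UA_VU^*&\text{if $A$ lives on $V$,}\\0&\text{otherwise.}\end{cases}
\]
In particular, if $\phi$ is a surjective Jordan triple map and $\phi(I/2)\ne0$, then $V=H$ and $\phi(A)=UAU^*$ for all $A$.
\end{theorem}

\begin{proof}
Sufficiency is clear, so let $\phi$ be a surjective Jordan triple map. Then $\phi(I)=I$, and every projection $R_W$ of Lemma~\ref{L:basic} is $0$ or $I$. By part (iv) of that lemma,
\[
V=\{x\in H:R_{\C x}=I\}
\]
is a linear subspace, and $R_W=I$ for every finite dimensional $W\subset V$.

\smallskip
\emph{Step 1. For every rank-one projection $Q$ on $K$ there are a unit vector $x\in V$ and $0<t<1$ with $\phi(I-P_x/2)=I-tQ$.}

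Choose $A$ with $\phi(A)=I-Q/2$. For $0<\varepsilon<1$, let $F_\varepsilon$ be the spectral projection of $A$ for $[0,1-\varepsilon]$. Since $A\le I-\varepsilon F_\varepsilon$, Lemma~\ref{L:basic}(i) gives
\[
\phi(I-F_\varepsilon/2)=I-t_\varepsilon Q\qquad\text{with }0\le t_\varepsilon<1.
\]
Write $A=A'_\varepsilon A_\varepsilon$, where $A'_\varepsilon=AF_\varepsilon+I-F_\varepsilon$ and $A_\varepsilon=F_\varepsilon+A(I-F_\varepsilon)$. Suppose that $t_\varepsilon=0$. By Lemma~\ref{L:deg}(ii), applied to the effects living on $\ran F_\varepsilon$, the operator $\phi(A'_\varepsilon)$ is a projection. It dominates $I-Q/2$, so it equals $I$. Thus $t_\varepsilon=0$ implies
\begin{equation}\label{E:tail}
\phi(A_\varepsilon)=I-Q/2,\qquad0\le I-A_\varepsilon\le\varepsilon I.
\end{equation}
Whether or not $t_\varepsilon$ is zero, we have found an invertible effect whose image is $I-tQ$ with $t>0$. The same applies to a rank-one projection which does not commute with $Q$. So we may fix an invertible effect $B$ such that $S=\phi(B)$ does not commute with $T=I-Q/2$ and $I-S$ has rank one.

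We claim that $t_\varepsilon>0$ for some $\varepsilon$. Assume the contrary, so that \eqref{E:tail} holds for all $\varepsilon$. Put $a=I-A_\varepsilon$, $c=I-B^2$ and
\[
X=I-BA_\varepsilon B=c+BaB,\qquad Y=I-A_\varepsilon^{1/2}B^2A_\varepsilon^{1/2}=a+A_\varepsilon^{1/2}cA_\varepsilon^{1/2}.
\]
Since $(I-B)^2\le c$ and $(I-A_\varepsilon^{1/2})^2\le\varepsilon a$, every $\xi\in H$ satisfies
\begin{align*}
\|a^{1/2}B\xi\|&\le\|a^{1/2}\xi\|+\sqrt\varepsilon\,\|c^{1/2}\xi\|,\\
\|c^{1/2}A_\varepsilon^{1/2}\xi\|&\ge\|c^{1/2}\xi\|-\sqrt\varepsilon\,\|a^{1/2}\xi\|.
\end{align*}
The triangle inequality in $\mathbb R^2$ now gives $X\le(1+\sqrt\varepsilon)^2(a+c)$ and $Y\ge(1-\sqrt\varepsilon)^2(a+c)$. So $X\le\kappa Y$, where $\kappa=\kappa(\varepsilon)\downarrow1$ as $\varepsilon\to0$.

As $B$ is invertible, there is $y_0\in(0,1)$ with $Y\le y_0I$ for all small $\varepsilon$. Define $r\ge1$ by $(1-y_0)^r=1-\kappa y_0$. Then $r\to1$ as $\varepsilon\to0$, and $(1-y)^r\le1-\kappa y$ on $[0,y_0]$ by convexity. Therefore
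\[
BA_\varepsilon B\ge I-\kappa Y\ge(A_\varepsilon^{1/2}B^2A_\varepsilon^{1/2})^r.
\]
Applying $\phi$ and letting $\varepsilon\to0$, we get $STS\ge T^{1/2}S^2T^{1/2}$. Both $S$ and $T$ live on one two dimensional subspace, on which the two sides have the same trace. Hence equality holds. As in the proof of Lemma~\ref{L:basic}(ii), $S$ and $T$ then commute. This contradiction proves the claim.

Fix $\varepsilon$ with $t_\varepsilon>0$ and put $W=\ran F_\varepsilon$. The map $C\mapsto\phi(C\oplus I)$ on $\E(W)$ sends $I/2$ to $I-t_\varepsilon Q$, so $\ran Q$ reduces it. Its part on $\ran Q$ takes the value $1-t_\varepsilon\in(0,1)$ at $I/2$. By Lemma~\ref{L:deg}(i), $W$ is finite dimensional. If $(x_i)$ is an orthonormal basis of $W$, the commuting effects $\phi(I-P_{x_i}/2)$ dominate $I-t_\varepsilon Q$ and have it as their product. So one of the $x_i$ is as required.

\smallskip
\emph{Step 2. The subspace $V$ is closed, and there is a unitary or antiunitary $U:V\to K$ with}
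\begin{equation}\label{E:rk}
\phi(I-tP_z)=I-tP_{Uz}\qquad(0\ne z\in V,\ 0\le t<1).
\end{equation}

Let $x,y$ correspond by Step 1 to two noncommuting rank-one projections. Let $W\subset V$ be finite dimensional and contain $x$ and $y$. The map $\psi(C)=\phi(C\oplus I)$ on $\E(W)$ is regular. By Theorem~\ref{T:fin}, on the invertible effects it is a direct sum of maps $\pi_\lm\otimes\delta_S$, where $S=0$ is allowed. Some summand has $\nu=\lambda+\mu\ne0$, since the images of the invertible effects do not all commute.

Use an orthonormal basis of $W$ which begins with $x$. A vector of weight $w$ in $W_\lm$ is an eigenvector of $\pi_\lm(I-P_x/2)$ with eigenvalue $2^{-w_1}$. The last entry of the highest weight $\nu$ is zero. If $\nu_2>0$, then $\nu$ and the weight obtained by exchanging its second and last entries are distinct weights with $w_1>0$. If $\nu=(k,0,\dots,0)$ with $k\ge2$, the same is true of $\nu$ and $(k-1,1,0,\dots,0)$.

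But $I-\psi(I-P_x/2)$ has rank one. It follows that $|\lambda|+|\mu|=1$ in this summand, that $S$ is the zero operator on a one dimensional space, and that all other summands equal the identity on the invertible effects. In other words, there is a linear or conjugate-linear isometry $U_W:W\to K$ with
\[
\psi(C)=I-U_W(I-C)U_W^*\qquad(C\in\E(W)\text{ invertible}).
\]
Since $\dim W\ge2$, this formula determines $U_W$ up to a scalar of modulus one. We normalize so that $U_Wx$ does not depend on $W$. The $U_W$ are then restrictions of one isometry $U:V\to K$ which satisfies \eqref{E:rk}. By Step 1, $U$ is surjective. So $V$ is complete, and hence closed.

\smallskip
\emph{Step 3. The map $\phi$ has the asserted form.}

We use an observation going back to Busch and Gudder \cite{BG}. Let $A$ be an effect and suppose that $z=(I-A)\xi\ne0$. By the Cauchy--Schwarz inequality, the rank-one operator $R=\langle\cdot,z\rangle z/\langle z,\xi\rangle$ satisfies
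\begin{equation}\label{E:str}
0\le R\le I-A,\qquad\langle R\xi,\xi\rangle=\langle(I-A)\xi,\xi\rangle.
\end{equation}
If $A$ does not live on $V$, we can choose $\xi$ so that $z\notin V$. Then $\phi(A)\le\phi(I-R/2)=0$.

It remains to show that $\theta(A)=\phi(U^*AU\oplus I)$ is the identity map of $\E(K)$. This Jordan triple map attains every nonzero effect. By \eqref{E:rk}, it fixes $I-tP$ for all rank-one projections $P$ and $0\le t<1$. So \eqref{E:str} gives $\theta(A)\le I-tR$ for $t<1$, and consequently $\theta(A)\le A$ for every $A$.

We apply this inequality to $A(I-tP)A$ and let $t\to1$. We obtain
\[
\theta(A)(I-P)\theta(A)\le A(I-P)A.
\]
If $A\xi\ne0$, the choice $P=P_{A\xi}$ shows that $\theta(A)\xi\in\C A\xi$. If $A\xi=0$, then $\theta(A)\xi=0$. Thus $A\xi\mapsto\theta(A)\xi$ is a linear map on $\ran A$ for which every nonzero vector is an eigenvector. Hence $\theta(A)=c(A)A$ with $0\le c(A)\le1$.

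If $\|A\|=1$ and $A=\theta(A')=c(A')A'$, then $c(A')=1$ and $A'=A$. So $\theta$ fixes all effects of norm one. Finally, for a rank-one projection $P$ and $0\le t\le1$, the effect
\[
tI=(P+t(I-P))\,(tP+I-P)
\]
is a product of two commuting effects of norm one. Therefore $\theta(tI)=tI$, and $\theta(tA)=tA$ whenever $\|A\|=1$, by Lemma~\ref{L:basic}(ii). Thus $\theta$ is the identity.
\end{proof}

\end{document}
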